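\documentclass[aps,prd,eqsecnum,preprint]{revtex4-2}
\usepackage{amsmath}
\begin{document}

\title{Casimir Energy of a Spherical Cavity in a Dispersive Dielectric:\\ Beyond Second Order in the Contrast}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Casimir energy of a spherical cavity in a dielectric is known exactly to second order in the dielectric contrast. In third order a logarithmic divergence appears, and the finite part has been regarded as undefined. We show that frequency dispersion defines it, at any contrast. With a cutoff on the wavenumber along the surface, the energy of a large sphere is a quadratic polynomial in the radius $a$, plus a term of the form $(K+L\ln\omega_*a)/a$ which has a unique limit as the cutoff is removed. Here $K$ and $L$ depend only on the static permittivities and permeabilities, and $\omega_*$ is an explicit average over frequency. We evaluate $K$ and $L$ in closed form in third order, by reducing the angular momentum sum to an integral over triangles inscribed in the sphere. For a cavity in a medium of susceptibility $\chi$, the third-order energy is $83\chi^3(\ln\omega_*a-1.571)/(20020\pi a)$. For a bubble in water the cubic term is as large as the quadratic one, but both are far too small to matter for sonoluminescence.
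\end{abstract}
\maketitle

\section{Introduction}

Schwinger's suggestion \cite{js} that sonoluminescence is powered by Casimir energy led Milton and Ng \cite{mn} to study a spherical cavity in a dielectric, extending an earlier treatment of a ball \cite{kim}. Their formula holds for arbitrary permittivities and permeabilities, but it diverges. For dilute media, and in the leading uniform asymptotic approximation, they extracted the finite estimate $-(\epsilon'-\epsilon)^2/256a$. The exact second-order value, $23(\epsilon'-\epsilon)^2/1536\pi a$, was soon found both by summing Casimir-Polder energies \cite{mn2} and from field theory \cite{bmm,barton1,lsn}. Barton \cite{barton2} and Marachevsky \cite{mar} showed, in the same order, that this term survives when dispersion and a molecular cutoff are included.

The next order has been an obstacle. Bordag, Kirsten, and Vassilevich \cite{bkv} found that it contains a logarithmic divergence, and concluded that finite parts beyond second order have no meaning until a way is found to fix the scale of the logarithm. Bordag and Kirsten \cite{bk} found that divergences persist with dispersion. More recently Avni and Leonhardt \cite{al} proposed a finite stress for arbitrary contrast. It was rejected by Milton, Parashar, Brevik, and Kennedy \cite{mpbk}, who again concluded that no unique finite energy can be extracted when the speed of light differs on the two sides.

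Our purpose is to remove this obstacle. We show that for dispersive media the coefficient of $1/a$ is well defined to all orders in the contrast, and we give a convergent formula for it, Eq.~(\ref{main}). We then evaluate the third order exactly, for both electric and magnetic contrast, in Eqs.~(\ref{L3}) and (\ref{K3}). As far as we know, only the coefficient of the logarithm was previously available in that order.

The calculation is static and at zero temperature, and it omits electrostriction. The terms proportional to $a^2$, $a$, and $1$ depend on the cutoff, as local surface and curvature energies must \cite{candelas}. Our closed forms stop at third order.

Section~\ref{sec:stress} recalls the stress and defines the energy. In Section~\ref{sec:uae} we establish the uniform asymptotic estimates, and in Section~\ref{sec:disp} we use them to expand the dispersive energy at large radius. The third-order terms are isolated in Section~\ref{sec:exp} and summed in Section~\ref{sec:tri}. Section~\ref{sec:res} collects the results, and the conclusion applies them to a bubble in water. Independent checks are given in the Appendix.

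\section{Stress and energy of the sphere}
\label{sec:stress}

The sphere has permittivity $\epsilon'$ and permeability $\mu'$, and its surroundings have $\epsilon$ and $\mu$. All four are evaluated at the imaginary frequency $i\zeta$. We set $\hbar$ and the speed of light equal to one, and define
\begin{equation}
e^{4\alpha}=\frac{\epsilon'\mu'}{\epsilon\mu},\qquad
e^{4\beta}=\frac{\epsilon'\mu}{\epsilon\mu'},\qquad
\bar n=(\epsilon\mu\epsilon'\mu')^{1/4}.
\end{equation}
Thus $\alpha$ measures the contrast in refractive index and $\beta$ the contrast in impedance. For nonmagnetic media $\alpha=\beta$. We also write
\begin{equation}
y=\bar n\zeta a,\quad x'=ye^{\alpha},\quad x=ye^{-\alpha},\quad
\nu=l+\tfrac12,\quad\lambda=l(l+1),\quad D=y\partial_y .
\end{equation}
The functions $s_l(x)=\sqrt{\pi x/2}\,I_\nu(x)$ and $e_l(x)=\sqrt{2x/\pi}\,K_\nu(x)$ solve $u''=(1+\lambda/x^2)u$, with $s_l'e_l-s_le_l'=1$. From them we form
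\begin{gather}
S=s_l'(x')e_l(x)-s_l(x')e_l'(x),\qquad T=s_l'(x')e_l(x)+s_l(x')e_l'(x),\nonumber\\
m(y)=y\,[e_l(y)s_l''(y)-s_l'(y)e_l'(y)] .
\end{gather}

We start from the stress $\mathcal F$ of Ref.~\cite{mn}, from which the bulk contribution of each medium has been subtracted. It reads
\begin{gather}
4\pi a^2\mathcal F=-\frac1{2\pi}\int_0^\infty d\zeta\sum_{l=1}^\infty2\nu\,\frac{\partial w_l}{\partial a},\nonumber\\
w_l=\ln\left(S^2\cosh^2\beta-T^2\sinh^2\beta\right)-2\int_{-\alpha}^{\alpha}du\,m(ye^u).
\label{w}
\end{gather}
The derivative is taken at fixed $\zeta$, so this form also holds with dispersion. The constant of integration in $w_l$ has been chosen so that $w_l$ begins at second order in $\alpha$ and $\beta$, as Eq.~(\ref{taylor}) will show.

Dispersion alone does not make the sum on $l$ converge. We therefore cut off the wavenumber $\nu/a$ along the surface at a molecular scale $\Lambda$, and define the energy by
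\begin{equation}
E(a)=\frac1{2\pi}\int_0^\infty d\zeta\sum_{l=1}^\infty2\nu\,f\!\left(\frac{\nu}{\Lambda a}\right)w_l .
\label{E}
\end{equation}
Here $f$ is any smooth function that equals 1 near the origin and vanishes for large argument.

We make three assumptions about the media:
\begin{itemize}
\item[(i)] $\alpha$, $\beta$, and $\ln\bar n$ are bounded functions of $\zeta$.
\item[(ii)] They differ from their static values by $O(\zeta^\eta)$, for some $0<\eta<1$.
\item[(iii)] $\int_0^\infty d\zeta\,(\alpha^2+\beta^2)$ is finite.
\end{itemize}
These hold for insulators described by finitely many Lorentz or Debye terms. The contrast need not be small. Static values are denoted $\alpha_0$, $\beta_0$, $\bar n_0$.

\section{Uniform asymptotic analysis}
\label{sec:uae}

We need the Debye expansion \cite{olver} with errors that are uniform in both $\nu$ and $y$. Let $N=\nu^2+y^2$ and $P=y^2+\lambda$. The positive functions $p=ys_l'/s_l$ and $q=-ye_l'/e_l$ obey
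\begin{equation}
Dp=P+p-p^2,\qquad Dq=q^2+q-P.
\label{ric}
\end{equation}
The formal solutions are $p\sim\sum_jp_j$ and $q\sim\sum_j(-1)^jp_j$, where
\begin{equation}
p_0=\sqrt N,\qquad
2p_0p_{j+1}=p_j-Dp_j-\sum_{i=1}^jp_ip_{j+1-i}-\tfrac14\delta_{j1}.
\label{rec}
\end{equation}
Each $p_j$ is $N^{(1-j)/2}$ times a polynomial in $\nu^2/N$.

If $\tilde p$ is the sum through $j=J$, the error $\varepsilon=p-\tilde p$ satisfies
\begin{equation}
D\varepsilon+(p+\tilde p-1)\varepsilon=O(N^{(1-J)/2}).
\end{equation}
For large $N$ the coefficient of $\varepsilon$ exceeds $\frac12\sqrt N$. Integrating outward in $y$, and comparing with a constant multiple of $N^{-J/2}$, gives $\varepsilon=O(N^{-J/2})$ uniformly. For $q$ we integrate inward from infinity. Derivatives of the errors obey the same bounds, because Eq.~(\ref{ric}) loses only one power of $\sqrt N$ per derivative, and this is recovered by increasing $J$.

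The Wronskian gives $s_le_l=y/(p+q)$ and $m=(P+pq)/(p+q)$. Hence
\begin{equation}
w_l=\ln\frac{\prod_\pm\left[e^{\pm\beta-\alpha}p(x')+e^{\alpha\mp\beta}q(x)\right]}{(p+q)(x)\;(p+q)(x')}
+\int_{-\alpha}^\alpha du\,\frac{p^2+q^2-2P}{p+q}\bigg|_{ye^u}.
\label{wpq}
\end{equation}
Inserting the expansions of $p$ and $q$, we obtain
\begin{equation}
w_l=2\ln\cosh\beta+\sum_{j=0}^3W_j(\nu,y)+R_l(y),\qquad R_l=O(N^{-2}).
\label{debye}
\end{equation}
Here $W_j$ is homogeneous of degree $-j$, and smooth in $\nu^2$ and $y^2$ away from the origin. The bound on $R_l$ is uniform for bounded $\alpha$ and $\beta$, and it persists under $D$, $\partial_\alpha$, and $\partial_\beta$. The leading term is
\begin{equation}
2\ln\cosh\beta+W_0=\sum_\pm\ln\cosh\left(\pm\beta-\alpha+\frac14\ln\frac{\nu^2+x'^2}{\nu^2+x^2}\right).
\label{W0}
\end{equation}

At $\nu=0$ we have $W_0=0$. There also $p_1=0$ and $p_0p_2=-\frac18$, so that $W_1=0$. Since $w_l$ begins at second order in the contrast, it follows that
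\begin{equation}
|W_j(\nu,y)|\le\text{const}\times(\alpha^2+\beta^2)\,\nu^{-j}(1+y/\nu)^{-2},\qquad 0\le j\le3.
\label{bound}
\end{equation}
The same bound holds after applying $\nu\partial_\nu$ or $D$. It also holds after applying $\partial_\alpha$ or $\partial_\beta$, if the factor $\alpha^2+\beta^2$ is dropped.

For fixed $\alpha$ and $\beta$ the integrals
\begin{equation}
d_j(s)=\int_0^\infty dz\,z^{-s}W_j(1,z)
\end{equation}
are therefore analytic for $|\mathrm{Re}\,s|<1$. The zeta-regularized form of $\sum_l2\nu\int dy\,y^{-s}w_l$ is
\begin{equation}
Z(s)=2\sum_{j=0}^3d_j(s)\,\zeta_H(s+j-2,\tfrac32)+\sum_{l=1}^\infty2\nu\int_0^\infty dy\,y^{-s}R_l
=\frac Ls+K+O(s),
\label{Z}
\end{equation}
where $\zeta_H$ is the Hurwitz function. Explicitly,
\begin{align}
L&=2d_3(0),\label{L}\\
K&=-\tfrac12d_0(0)-\tfrac{11}{12}d_1(0)-2d_2(0)+2d_3'(0)-L\,\psi(\tfrac32)
+\sum_{l=1}^\infty2\nu\int_0^\infty dy\,R_l .
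\label{K}
\end{align}
All sums and integrals in these formulas converge absolutely, and may be differentiated with respect to $\alpha$ and $\beta$. The estimate of Ref.~\cite{mn} is $K/2\pi a$ with only the first term of Eq.~(\ref{K}) retained, in second order, where $d_0(0)=\pi\alpha^2/4$.

There is a useful symmetry. Exchanging the two media reverses $\alpha$ and $\beta$. This interchanges $p$ and $q$ in the first term of Eq.~(\ref{wpq}). It reverses the second term, whose expansion contains only odd $j$. Thus $W_j\to(-1)^jW_j$. Since $w_l$ is even in $\beta$, both $K$ and $L$ are even in $\beta$, and $L$ is odd in $\alpha$.

\section{Total energy with dispersion}
\label{sec:disp}

We now insert Eq.~(\ref{debye}) into Eq.~(\ref{E}), let the media depend on $\zeta$, and take $a$ large at fixed $\Lambda$.

We use a form of the Euler-Maclaurin formula. Let $g(k)$ be smooth for $k>0$ and vanish for large $k$. Suppose that $g=k^i[g_0+O(k^\eta)]$ near zero, with an error bound that persists under $k\partial_k$. Then for $i=0,1,2$,
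\begin{equation}
\sum_{l=1}^\infty g(\nu/a)=a\int_0^\infty dk\,g+g_0\,a^{-i}\zeta_H(-i,\tfrac32)+O(a^{-i-\eta}),
\label{em}
\end{equation}
while for $i=-1$,
\begin{equation}
\sum_{l=1}^\infty g(\nu/a)=a\left[\,\mathrm{f.p.}\!\int_0^\infty dk\,g+g_0\left(\ln a-\psi(\tfrac32)\right)\right]+O(a^{1-\eta}).
\label{em2}
\end{equation}
The finite part (f.p.) is the constant term at $s=0$ of $\int dk\,k^sg$.

For a pure power times a smooth cutoff these are the standard formulas. To treat the error term in $g$, split it smoothly into pieces supported at $k\sim2^r/a$. For $r\ge0$, Poisson summation bounds the difference between sum and integral by a constant times $(2^r/a)^{i+\eta}2^{-rM}$, for any $M$. The pieces with $r<0$ contribute $O(a^{-i-\eta})$ in total, because $i+\eta>-1$. This establishes both formulas.

By Eq.~(\ref{em}) and assumption (iii), the term $2\ln\cosh\beta$ contributes only multiples of $a^2$ and 1, apart from negligible terms. By homogeneity, $W_j$ contributes
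\begin{equation}
E_j=\frac{a^{1-j}}{\pi}\sum_{l=1}^\infty f(k/\Lambda)G_j(k)\Big|_{k=\nu/a},\qquad
G_j(k)=k\int_0^\infty d\zeta\,W_j(k,\bar n\zeta).
\end{equation}
According to Eq.~(\ref{bound}) and assumption (ii), replacing the media by their static values changes the integrand by $O(\zeta^\eta k^{-j}(1+\zeta/k)^{-2})$. Therefore
\begin{equation}
G_j(k)=k^{2-j}\left[\frac{d_j(0)}{\bar n_0}+O(k^\eta)\right],
\end{equation}
with $d_j$ evaluated statically, and the error bound persists under $k\partial_k$. Equations (\ref{em}) and (\ref{em2}) now give, up to $O(a^{-1-\eta})$,
\begin{align}
E_j&=\frac{a^{2-j}}\pi\int_0^\infty dk\,fG_j+\frac{d_j(0)\,\zeta_H(j-2,\frac32)}{\pi\bar n_0a},\qquad j=0,1,2,\\
E_3&=\frac1{\pi a}\left[\,\mathrm{f.p.}\!\int_0^\infty dk\,fG_3+\frac{d_3(0)}{\bar n_0}\left(\ln a-\psi(\tfrac32)\right)\right].
\end{align}

The cutoff enters the coefficient of $1/a$ only through the last integral. By Eq.~(\ref{bound}), $|G_3|\le\text{const}\times k^{-2}\int d\zeta\,(\alpha^2+\beta^2)$. The quantity $r_\Lambda=2\int dk\,(f-1)G_3$ thus satisfies
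\begin{equation}
|r_\Lambda|\le\frac{\text{const}}{\Lambda}\int_0^\infty d\zeta\,(\alpha^2+\beta^2).
\label{rL}
\end{equation}
With $f$ removed we may interchange the integrations. For $0<s<1$ the substitution $k=\bar n\zeta/z$ gives
\begin{equation}
\int_0^\infty dk\,k^sG_3=\int_0^\infty d\zeta\,(\bar n\zeta)^{s-1}d_3(s),
\end{equation}
where $d_3(s)$ now depends on $\zeta$ through $\alpha$ and $\beta$. To find the constant term, add and subtract the static integrand for $\zeta<\Omega$, with $\Omega$ arbitrary. The added integral is $(\bar n_0\Omega)^sd_3(s)/\bar n_0s$, and what remains is regular at $s=0$.

Finally, consider $R_l$ and integrate over $v=\zeta a$. Replacing the media by their static values changes $R_l$ by $O((v/a)^\eta(\nu^2+v^2)^{-2})$, which can be summed and integrated since $\eta<1$. Replacing $f$ by 1 changes the energy by $O(a^{-2})$. So the remainder contributes the last term of Eq.~(\ref{K}), divided by $2\pi\bar n_0a$, up to $O(a^{-1-\eta})$.

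Adding these pieces, we arrive at our first result:
\begin{gather}
E(a)=C_2a^2+C_1a+C_0+E_C(a)+\frac{r_\Lambda}{2\pi a}+O(a^{-1-\eta}),\nonumber\\
E_C(a)=\frac1{2\pi a}\left\{\frac{K_0+L_0\ln(\bar n_0\Omega a)}{\bar n_0}
+\int_0^\infty\frac{d\zeta}\zeta\left[\frac{L}{\bar n}-\theta(\Omega-\zeta)\frac{L_0}{\bar n_0}\right]\right\}.
\label{main}
\end{gather}
Here $K_0$ and $L_0$ are Eqs.~(\ref{K}) and (\ref{L}) at the static contrast, and the $C_j$ do not depend on $a$. The scale $\Omega$ cancels. The energy $E_C$ contains neither $f$ nor $\Lambda$, and $r_\Lambda$ vanishes as $\Lambda\to\infty$. Nothing has been expanded in the contrast, and no counterterm has been introduced.

If $L_0\ne0$, we may choose $\Omega=\omega_*$ so that the integral vanishes. For differentiable response functions this gives
\begin{equation}
E_C=\frac{K_0+L_0\ln(\bar n_0\omega_*a)}{2\pi\bar n_0a},\qquad
\ln\omega_*=-\frac{\bar n_0}{L_0}\int_0^\infty d\zeta\,\ln\zeta\,\frac{d}{d\zeta}\frac L{\bar n}.
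\label{star}
\end{equation}
The scale left undetermined in Ref.~\cite{bkv} is therefore fixed by the measurable response of the two media. The divergences found in Ref.~\cite{bk} are proportional to the volume, and do not occur in the bulk-subtracted energy (\ref{E}).

\section{Expansion in the contrast}
\label{sec:exp}

It remains to compute $K$ and $L$. Let
\begin{equation}
t=(s_le_l)',\qquad \phi=I_\nu K_\nu,\qquad \phi_j=D^j\phi,\qquad h=m+\tfrac12t,
\end{equation}
all at argument $y$, so that $t=\phi+\phi_1$. The differential equation and the Wronskian give
\begin{equation}
Dh=2y^2\phi,\qquad 2h\phi=1+\phi\phi_2-\phi_1^2,\qquad m-Dm=2\lambda\phi.
\label{ids}
\end{equation}
The last of these implies $D^2m=m-2\lambda t$.

To expand $S$, introduce $M=(P/y)s_l(x')e_l(x)-ys_l'(x')e_l'(x)$. Differentiation at fixed $y$ gives
\begin{equation}
\partial_\alpha S=2M\cosh\alpha,\qquad
\partial_\alpha M=2PS\cosh\alpha+2\lambda T\sinh\alpha,\qquad
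\partial_\alpha T=O(\alpha).
\end{equation}
At $\alpha=0$ we have $S=1$, $M=m$, and $T=t$. Hence
\begin{align}
S&=1+2m\alpha+2P\alpha^2+\tfrac13(m+4Pm+2\lambda t)\alpha^3+\dots,\\
\int_{-\alpha}^\alpha du\,m(ye^u)&=2m\alpha+\tfrac13(m-2\lambda t)\alpha^3+\dots.
\end{align}
Substitution in Eq.~(\ref{w}) yields, through third order,
\begin{equation}
w_l=4\alpha^2(P-m^2)+\beta^2(1-t^2)+\tfrac83\alpha^3\left(2m^3-2Pm+\lambda t\right)+4\alpha\beta^2mt^2 .
\label{taylor}
\end{equation}

For any polynomial $F$ in these functions, define
\begin{equation}
[F]_c=\sum_{l=0}^\infty2\nu\int_0^\infty dy\,y^{c-1}F,\qquad \mathrm{Re}\,c>0,
\end{equation}
regulated as in Eq.~(\ref{Z}). That is, enough Debye terms are subtracted to make the remainder converge. They are then added back as beta functions times Hurwitz functions, with pure powers of $y$ giving zero. The result is meromorphic in $c$, and it obeys
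\begin{equation}
[DF]_c=-c[F]_c,\qquad[y^2F]_c=[F]_{c+2}.
\label{rules}
\end{equation}
We omit the subscript when it is $c$. We shall need $c=1-s$, and we shall remove the $l=0$ term at the end.

Terms linear in the Bessel products drop out. Indeed,
\begin{gather}
\int_0^\infty dy\,y^{c-1}\phi=\frac{\Gamma(\frac c2)\Gamma(\frac{1-c}2)}{4\sqrt\pi}\,\frac{\Gamma(\nu+\frac c2)}{\Gamma(\nu+1-\frac c2)},\nonumber\\
\sum_{l<l_0}2\nu\,\frac{\Gamma(\nu+\frac c2)}{\Gamma(\nu+1-\frac c2)}=\frac{2l_0}{1+c}\,\frac{\Gamma(l_0+\frac{1+c}2)}{\Gamma(l_0+\frac{1-c}2)} .
\end{gather}
For noninteger $c$, the Hurwitz prescription selects the constant term in the large-$l_0$ expansion of this sum, and there is none. Thus $[\phi]=0$. Equations (\ref{ids}) and (\ref{rules}) then show that $t$, $h$, and $m$ have zero brackets, as do their products with $y^2$ or $\lambda$.

We are left with
\begin{equation}
[mt^2]=[ht^2]-\tfrac12[t^3],\qquad
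[m^3]=[h^3]-\tfrac32[h^2t]+\tfrac34[ht^2]-\tfrac18[t^3].
\label{mm}
\end{equation}
We can eliminate $h$. Multiplying the second identity in Eq.~(\ref{ids}) by $\phi$, $\phi_1$, or $\phi_2$, and integrating by parts, we find
\begin{align}
[h\phi^2]&=\tfrac16c^2[\phi^3]-\tfrac32[\phi\phi_1^2],\nonumber\\
[h\phi\phi_1]&=-\tfrac14c[\phi\phi_1^2]-\tfrac34[\phi_1^3],\label{red1}\\
[h\phi\phi_2]&=\tfrac12[\phi\phi_2^2]+\tfrac16c[\phi_1^3].\nonumber
\end{align}
Multiplying it by $h$ gives $2[h^2\phi]=[h\phi\phi_2]-[h\phi_1^2]$. Applying Eq.~(\ref{rules}) to $h\phi^2$, $h\phi\phi_1$, $h^2\phi$, and $h^3$ gives
\begin{align}
[y^2\phi^3]&=-\tfrac12c[h\phi^2]-[h\phi\phi_1],\nonumber\\
[h\phi_1^2]&=-c[h\phi\phi_1]-[h\phi\phi_2]+\tfrac23(c+2)[y^2\phi^3],\label{red2}\\
[h^2t]&=(1-c)[h^2\phi]-4[h\phi^2]_{c+2},\qquad
[h^3]=-\frac6c[h^2\phi]_{c+2}.\label{red3}
\end{align}
Also, $[t^3]=(1-c)[\phi^3]+3[\phi\phi_1^2]+[\phi_1^3]$. Everything is now expressed through the four brackets $[\phi^3]$, $[\phi\phi_1^2]$, $[\phi_1^3]$, and $[\phi\phi_2^2]$.

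\section{The angular momentum sum}
\label{sec:tri}

These four brackets converge absolutely for $0<c<1$, since $\phi_j=O(N^{-1/2})$. We evaluate them there and continue in $c$.

By the addition theorem, $\phi(y)$ is the eigenvalue on harmonics of degree $l$ of the kernel $e^{-yr}/4\pi r$, where $r$ is the chord between two points of the unit sphere. Klich \cite{klich} used this theorem to sum products of two such factors. The sum of products of three is the trace of three kernels, which is an integral over inscribed triangles.

Take the sides $r_i$ as variables. The Jacobian involves the triple product of the three position vectors. Its magnitude is $2\mathcal A\sqrt{1-\rho^2}$, where $\mathcal A$ is the area of the triangle and $\rho$ its circumradius. Thus
\begin{equation}
\sum_{l=0}^\infty2\nu\,\phi(y_1)\phi(y_2)\phi(y_3)
=\frac1{8\pi}\int_{\rho<1}\frac{dr_1\,dr_2\,dr_3}{\mathcal A\sqrt{1-\rho^2}}\,e^{-\sum_iy_ir_i}.
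\end{equation}
As in the Blaschke-Petkantschin formulas of integral geometry \cite{santalo}, we separate size from shape. Put $r_i=\sigma(1-u_i)$, with $u_i>0$ and $u_1+u_2+u_3=1$, and define
\begin{equation}
U=u_1u_2u_3,\qquad V=\prod_i(1-u_i),\qquad Q=U+V=\sum_{i<j}u_iu_j .
\end{equation}
Then $\mathcal A=\sigma^2\sqrt U$ and $\rho=\sigma V/4\sqrt U$. The measure is $2\sigma^2d\sigma\,du$, with $du=du_1du_2$.

With $z_i=yr_i$, the functions $\phi_1$ and $\phi_2$ insert factors $-z_i$ and $z_i^2-z_i$. After symmetrization we need only
\begin{equation}
\sum_iz_i=X=2\sigma y,\qquad \sum_{i<j}z_iz_j=\tfrac14X^2(1+Q),\qquad z_1z_2z_3=\tfrac18X^3V.
\end{equation}
The $y$ integral replaces $X^je^{-X}$ by $(2\sigma)^{-c}\Gamma(c+j)$, and the $\sigma$ integral is a beta function. We write
\begin{equation}
\langle F\rangle=\mathcal N(c)\int du\,U^{-c/2}V^{c-1}F,\qquad
\mathcal N(c)=\frac{\Gamma(c)\Gamma(\frac{1-c}2)}{2\sqrt\pi\,8^c\,\Gamma(1-\frac c2)},
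\end{equation}
and $(c)_j=\Gamma(c+j)/\Gamma(c)$. The result is
\begin{gather}
[\phi^3]=\langle1\rangle,\qquad
[\phi\phi_1^2]=\frac{(c)_2}{12}\langle1+Q\rangle,\qquad
[\phi_1^3]=-\frac{(c)_3}8\langle V\rangle,\nonumber\\
[\phi\phi_2^2]=\frac{(c)_4}{48}\langle(1+Q)^2\rangle-\frac{(2c+3)(c)_3}{24}\langle V\rangle-\frac{(c+1)(c)_2}{12}\langle1+Q\rangle .
\label{masters}
\end{gather}

Only two of these shape integrals are independent. Consider the vector fields on the simplex
\begin{equation}
\mathcal X=\sum_i(1-3u_i)\partial_i,\qquad
\mathcal Y=\sum_iu_i(u_i-1+2Q)\partial_i+U\mathcal X .
\end{equation}
They satisfy
\begin{align}
\mathcal XU&=V-8U,&\mathcal XV&=2+2U-7V,&\mathrm{div}\,\mathcal X&=-6,\nonumber\\
\mathcal YU&=U(7V-2U-2),&\mathcal YV&=V(4V-5U-1),&\mathrm{div}\,\mathcal Y&=9V-6U-2.
\end{align}
Multiply $\mathcal Y$ and $(\frac12V-U)\mathcal Y-\frac32UV\mathcal X$ by $U^{-c/2}V^{c-1}$. Neither product has flux through the edges or the corners, so their divergences integrate to zero. This gives
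\begin{equation}
\langle1\rangle=\tfrac12(c+10)\langle V\rangle-(4c+1)\langle U\rangle,\qquad
(c+3)\langle Q^2\rangle=\langle V\rangle+3(c-1)\langle U\rangle .
\end{equation}
Combining these with Eqs.~(\ref{red1}), (\ref{red2}), and (\ref{masters}), we obtain
\begin{align}
[h\phi^2]&=\frac c{48}\left\{(c^2+c-36)\langle V\rangle-8c(c-2)\langle U\rangle\right\},\nonumber\\
[h\phi\phi_1]&=\frac{c(c+1)}{96}\left\{8c^2\langle U\rangle-(c-3)(c+6)\langle V\rangle\right\},\nonumber\\
[h\phi\phi_2]&=\frac{c(c+1)}{192}\left\{(c^3+3c^2-10c+16)\langle V\rangle-8c^3\langle U\rangle\right\},\nonumber\\
[h^2\phi]&=\frac{c(c+2)}{96}\left\{8c^2\langle U\rangle-(c-2)(c+5)\langle V\rangle\right\},\label{poly}\\
[ht^2]&=\frac c{192}\left\{(c^4+4c^3+c^2+54c-136)\langle V\rangle-8c(c^3+c^2+8c-8)\langle U\rangle\right\},\nonumber\\
[t^3]&=\tfrac14(3c^2-13c+20)\langle V\rangle-(c^3-3c^2+3c+1)\langle U\rangle .\nonumber
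\end{align}

In view of Eq.~(\ref{red3}), we need $\langle U\rangle$ and $\langle V\rangle$ at $c=1-s$ and at $c=3-s$. The prefactor has a simple pole there:
\begin{equation}
\mathcal N(1-s)=\frac{1+s(\gamma+4\ln2)+O(s^2)}{8\pi s},\qquad
\mathcal N(3-s)=\frac{(1-s)^2}{64}\,\mathcal N(1-s),
\label{norm}
\end{equation}
where $\gamma$ is Euler's constant. The shape integrals are therefore needed through first order in $s$. They are values of $J(b+s/2,n-s)$, where
\begin{equation}
J(b,n)=\int du\,U^{b-1}V^n .
\end{equation}
This function continues meromorphically, with poles only where $b$ or $2b+n$ is a nonpositive integer.

The term of order $s$ inserts $\frac12\ln U-\ln V$. By symmetry we may replace this by $\frac32\ln u_1-3\ln(1-u_1)$. Now set $u_1=1-v$, $u_2=vw$, and $u_3=v(1-w)$, so that $V=v[1-v+v^2w(1-w)]$. For integer $n\ge0$ the binomial theorem gives
\begin{align}
J(b+s/2,n-s)={}&\sum_{i=0}^n\binom ni\,\mathrm B(b+i,b+i)\,\mathrm B(A_i,B_i)\nonumber\\
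&\times\left\{1+\tfrac32s\left[\psi(A_i)+\psi(A_i+B_i)-2\psi(B_i)\right]\right\}+O(s^2),
\end{align}
where $\mathrm B$ is the beta function, $A_i=b+n-i$, and $B_i=2b+n+2i$. This holds for $b>0$, and by continuation at $b=-\frac12$. For half-integer $b$ it has the form $\pi(1-6s\ln2)(J_0+sJ_1)+O(s^2)$, with $J_0$ and $J_1$ rational:
\begin{equation}
\begin{array}{c|c|c|c}
\text{integral}&(b,n)&J_0&J_1\\ \hline
\langle U\rangle,\ c=1-s&(3/2,0)&2/105&247/3675\\
\langle V\rangle,\ c=1-s&(1/2,1)&8/21&862/735\\
\langle U\rangle,\ c=3-s&(1/2,2)&256/3003&267804/1002001\\
\langle V\rangle,\ c=3-s&(-1/2,3)&256/715&3137704/10735725
\end{array}
\end{equation}

We insert these values and Eq.~(\ref{norm}) into Eqs.~(\ref{poly}), (\ref{red3}), and (\ref{mm}). Each bracket then takes the form
\begin{equation}
[F]_{1-s}=F_{-1}\left(\frac1s+\gamma-\ln4\right)+F_0+O(s),
\end{equation}
with the following coefficients:
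\begin{equation}
\begin{array}{c|c|c}
F&F_{-1}&F_0\\ \hline
t^3&4/35&12731/29400\\
ht^2&-2/105&-13183/235200\\
h^2t&2/385&109609/28459200\\
h^3&-6/1001&-25871127/1282561280\\ \hline
mt^2&-8/105&-21369/78400\\
m^3&-212/5005&-293661601/2404802400
\end{array}
\label{table}
\end{equation}

\section{Third-order energy and numerical results}
\label{sec:res}

We must still remove $l=0$, for which $m=y$, $t=e^{-2y}$, and $\lambda=0$. The $\alpha^3$ term of Eq.~(\ref{taylor}) then vanishes, and the $\alpha\beta^2$ term integrates to $\frac14$. The cubic part of $Z(s)$ is therefore
\begin{equation}
\tfrac{16}3\alpha^3[m^3]_{1-s}+\alpha\beta^2\left(4[mt^2]_{1-s}-\tfrac14\right)+O(s).
\end{equation}
The quadratic part has no pole. Its two coefficients follow from the known energies $5\beta^2/32\pi a$ for $\alpha=0$ \cite{klich} and $23\alpha^2/96\pi a$ for $\alpha=\beta$ \cite{bmm}. We thus reach our second result:
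\begin{align}
L&=-\frac{3392}{15015}\,\alpha^3-\frac{32}{105}\,\alpha\beta^2+\dots,\label{L3}\\
K&=\frac16\,\alpha^2+\frac5{16}\,\beta^2+(\gamma-\ln4)L
-\frac{293661601}{450900450}\,\alpha^3-\frac{26269}{19600}\,\alpha\beta^2+\dots.\label{K3}
\end{align}
The omitted terms are of fifth order in $L$, and of fourth order in $K$. Numerically, the cubic part of $K$ is $-0.46850\,\alpha^3-1.09368\,\alpha\beta^2$.

For nonmagnetic media, $\alpha=\beta=\frac14\ln(\epsilon'/\epsilon)$, and Eq.~(\ref{star}) becomes
\begin{gather}
E_C=\frac1{2\pi\bar n_0a}\left\{\frac{23}{48}\,\alpha_0^2-\frac{2656}{5005}\,\alpha_0^3\left[\ln(\bar n_0\omega_*a)+\kappa\right]+O(\alpha_0^4)\right\},\nonumber\\
\kappa=\gamma-\ln4+\frac{7183865837}{1914232320}=2.94379\dots.
\label{nonmag}
\end{gather}
The factor $2656/5005$ is the one found in the heat kernel coefficient of Ref.~\cite{bkv}. The fourth-order term contains no logarithm of $a$.

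Finally, let one medium be vacuum and the other have $\epsilon=1+\chi(\zeta)$, with static value $\chi_0$. Through third order,
\begin{align}
E_C^{\rm cavity}&=\frac{23\chi_0^2}{1536\pi a}+\frac{83\chi_0^3}{20020\pi a}\left[\ln(\omega_*a)-1.571\right],\\
E_C^{\rm ball}&=\frac{23\chi_0^2}{1536\pi a}-\frac{83\chi_0^3}{20020\pi a}\left[\ln(\omega_*a)+7.459\right].
\end{align}
The exact constants in the brackets are $\kappa\mp\frac{115}{48}\cdot\frac{5005}{2656}$. To this accuracy
\begin{equation}
\ln\omega_*=-\int_0^\infty d\zeta\,\ln\zeta\,\frac d{d\zeta}\left(\frac{\chi}{\chi_0}\right)^3 .
\end{equation}
For a single resonance, $\chi=\chi_0/(1+\zeta^2/\omega_0^2)$, this gives $\omega_*=e^{-3/4}\omega_0$.

A ball and the complementary cavity have equal energies in second order, and first differ in third. Because $L$ is odd in $\alpha$, the sum of their energies $E_C$ is free of the logarithm, and of all dependence on dispersion, at any contrast. Their difference is given by Eqs.~(\ref{main}), (\ref{L3}), and (\ref{K3}) up to terms of fifth order.

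\section{Conclusions}

We return to the bubble, with the parameters used in Ref.~\cite{mn}. There $\epsilon=16/9$, and the radius falls from $4\times10^{-3}$ cm to $4\times10^{-4}$ cm. We take a single resonance at $\omega_0=2\times10^5$ cm$^{-1}$. Then $\alpha_0=-0.144$, and the braces in Eq.~(\ref{nonmag}) are approximately $\alpha_0^2(0.48+0.69)$ at the initial radius and $\alpha_0^2(0.48+0.51)$ at the final one. The first number in each case is the second-order term, and the second is the third-order term.

The second-order formula thus misses about half of $E_C$ for such a bubble. For a drop of the same liquid the cubic term has the opposite sign, and is large enough to cancel the quadratic one. This does not signal a breakdown of the expansion, since Eq.~(\ref{main}) shows that only the first power of $\ln a$ occurs at any order.

During the collapse $E_C$ rises by about $1.2\times10^{-4}$ eV, twice the second-order figure. That is some eleven orders of magnitude below the 10 MeV or so required for a flash \cite{mn}, and it is absorbed rather than released. The negative verdict of Milton and Ng on this term therefore stands, and it no longer depends on discarding a divergence.

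The cutoff-dependent terms are much larger. By Eq.~(\ref{W0}), the coefficient $C_2$ is an integral of logarithms of hyperbolic cosines, so it is positive at any nonzero contrast when $f\ge0$. This sign is opposite to that of the dispersive estimate in Ref.~\cite{mn}. It agrees with the dilute calculations of Refs.~\cite{barton2,mar}, where the term is part of the ordinary surface tension. We also find no term linear in the susceptibility, in agreement with Ref.~\cite{mpbk}.

The closed form in third order depends on the fact that any three points of a sphere lie on a circle. We know of no similar reduction for four points. Beyond third order, $K$ must for now be obtained from the convergent expression (\ref{K}).

\appendix*
\section{Checks of the third-order coefficients}

The cubic terms can be tested without using Section~\ref{sec:tri}. With $\tau=\nu/\sqrt N$, the Debye expansion of the cubic part of Eq.~(\ref{taylor}) gives
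\begin{align}
\nu W_1={}&\tfrac13\alpha^3(-3\tau^5+12\tau^7-8\tau^9)+\alpha\beta^2\tau^5,\\
\nu^3W_3={}&\tfrac1{96}\alpha^3\left(48\tau^5-1500\tau^7+10672\tau^9-26748\tau^{11}+27216\tau^{13}-9696\tau^{15}\right)\nonumber\\
&+\tfrac18\alpha\beta^2\left(-4\tau^5+53\tau^7-120\tau^9+69\tau^{11}\right),
\end{align}
while $W_0$ and $W_2$ have no cubic part. The required integrals are
\begin{equation}
\int_0^\infty dz\,z^{-s}(1+z^2)^{-j/2}=\tfrac12\,\mathrm B\!\left(\frac{1-s}2,\frac{j-1+s}2\right).
\end{equation}
Equation (\ref{L}) then reproduces both coefficients in Eq.~(\ref{L3}) exactly.

The finite parts can be approached through Eq.~(\ref{K}). For $l=1$,
\begin{equation}
m=y+\frac1y-\frac1{2y^3}+e^{-2y}\left(\frac1{y^2}+\frac1{2y^3}\right),\qquad
t=\frac1{y^3}-e^{-2y}\left(1+\frac2y+\frac2{y^2}+\frac1{y^3}\right).
\end{equation}
The integral is elementary, and the cubic part of $3\int dy\,w_1$ is $0.6118\,\alpha^3+1.8110\,\alpha\beta^2$. For $l\ge2$, the next Debye term gives
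\begin{equation}
2\nu\int_0^\infty dy\,R_l\approx(0.0947\,\alpha^3+0.0591\,\alpha\beta^2)\,\nu^{-3}.
\end{equation}
The successive approximations to the cubic coefficients of $K$ are
\begin{equation}
\begin{array}{l|c|c}
&\alpha^3&\alpha\beta^2\\ \hline
W_1\text{ and }W_3\text{ only}&-0.498&-1.114\\
\text{adding the exact }l=1\text{ remainder}&-0.478&-1.100\\
\text{adding the estimate for }l\ge2&-0.467&-1.093\\ \hline
\text{closed form, Eq.~(\ref{K3})}&-0.4685&-1.0937
\end{array}
\end{equation}

\end{document}
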